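\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\om{\omega}
\def\Ga{\Gamma}
\def\su{\subseteq}
\def\sm{\setminus}
\def\res{{\upharpoonright}}
\def\forces{\Vdash}
\def\vleq{\trianglelefteq}
\def\nvleq{\ntrianglelefteq}
\def\fix{{\rm fix}}
\def\ess{{\rm ess}}
\def\Fin{{\rm Fin}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\nn{{\mathcal N}}
\def\pow{{\mathcal P}}
\def\poset{{\mathbb P}}
\def\bool{{\mathbb B}}
\newcommand{\bsi}[1]{{\bf\Sigma}^0_{#1}}
\newcommand{\bpi}[1]{{\bf\Pi}^0_{#1}}
\newcommand{\heading}[1]{\bigskip\begin{center}#1\end{center}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
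\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\large Borel Hierarchies of Every Length}\footnote{Mathematics Subject
Classification: 03E15; 03E25; 03E35. Keywords: Axiom of Choice, Borel
Hierarchies, Symmetric Extensions, Countable Unions.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} Abstract \end{center}
\begin{quote}
In ZF the length of the Borel hierarchy on the reals is at least $5$, and
there is no uncountable regular cardinal below it. We show that there are no
other restrictions. Over any model of ZF, every ordinal with these two
properties is the exact length in a symmetric extension which preserves alephs
and cofinalities and in which all sets of reals are Borel. We also prove
Miller's conjecture on the width of the Borel hierarchy, and answer his question
about the hierarchy that counts only alternations of unions and intersections.
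\end{quote}

\heading{Introduction}

Our base theory is ZF, and $2^\om$ is identified with $\pow(\om)$. Let
$\bsi0=\bpi0$ be the family of clopen subsets of $2^\om$, and for $\al>0$ let
\begin{enumerate}
\item $\bsi\al$ consist of the unions of $\om$-sequences from
$\bpi{<\al}=\bigcup_{\be<\al}\bpi\be$,
\item $\bpi\al$ consist of the intersections of $\om$-sequences from
$\bsi{<\al}=\bigcup_{\be<\al}\bsi\be$.
\end{enumerate}
As in Miller \cite{long}, the \emph{length} of the Borel hierarchy is the first
$\al$ for which $\bsi{<\al}$ contains every Borel set.

Under countable choice the length is $\om_1$, by Lebesgue's theorem. In the
Feferman--Levy model (see Jech \cite{jech}) all sets of reals are $\bsi4$.
Answering a question of Komj\'ath, Miller \cite{long} constructed a model where
the length is $\om_2$. For each limit $\lambda<\om_2$ he also obtained a model
in which $\bsi\lambda$ is the first class to contain all Borel sets; with the
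definition above this is length $\lambda+1$. Starting from Gitik's model
\cite{gitik}, where every aleph has cofinality $\om$, he made the length exceed
any given ordinal, without determining it. He left open the exact length in his
models of successor rank.

Two restrictions on the length are theorems of ZF. It is at least $5$, since
Miller \cite{long} proved $\bsi3\neq\bpi3$ without choice. And if $\ka$ is an
uncountable regular cardinal, then $\bsi{<\ka}$ is a $\sigma$-algebra, so the
length is at most $\ka$. Equivalently, every limit ordinal below the length has
cofinality $\om$. Our main result is the converse.

\begin{theorem}\label{thm1}
Let $V$ be a countable transitive model of ZF, and let $\al\geq5$ be an ordinal
of $V$ such that every limit ordinal below $\al$ has cofinality $\om$ in $V$.
Then $V$ has a symmetric extension, with the same alephs and cofinalities, in
which every subset of $2^\om$ is Borel and the Borel hierarchy has length
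exactly $\al$.
\end{theorem}

Here are some special cases.
\begin{enumerate}
\item Over the Feferman--Levy model we get every length $\al$ with
$5\leq\al\leq\om_2$. No large cardinals are needed.
\item Over Gitik's model we get every length $\al\geq5$.
\item Over a model of ZFC we get every length $\al$ with $5\leq\al\leq\om_1$. For
instance, all sets of reals can be $\bsi4$ while $\om_1$ and all other successor
alephs are regular.
\item Over ZF, ``the length is greater than $\om_2$'' is equiconsistent with
``$\om_1$ and $\om_2$ are both singular''.
\end{enumerate}

Our second theorem concerns Hausdorff's finer classes $F_{\sigma\sigma}$,
$F_{\sigma\de\de}$, and so on. A \emph{word} is a function from an ordinal into
$2$. Concatenation is written as juxtaposition. Miller attaches a class $\Ga_f$
to each word $f$. The empty word gives the clopen sets, $\Ga_{f0}$ and
$\Ga_{f1}$ consist respectively of the unions and the intersections of
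$\om$-sequences from $\Ga_f$, and a word of limit length gives the union of the
classes of its proper initial segments. A word is \emph{admissible} if it begins
with $01$ or $10$. Write $f\vleq g$, and say that $f$ embeds in $g$, if
$f=g\circ\pi$ for some strictly increasing $\pi$. An easy induction shows that
this implies $\Ga_f\su\Ga_g$. Miller \cite{long} conjectured that it is
consistent for the converse to hold for all admissible words of countable
length.

\begin{theorem}\label{thm2}
Let $V$ be a countable transitive model of ZF, and let $\theta$ be a limit
ordinal of $V$ such that every limit ordinal below $\theta$ has cofinality $\om$
in $V$. Then $V$ has a symmetric extension, with the same alephs and
cofinalities, in which
$$\Ga_f\su\Ga_g\ \mbox{ iff }\ f\vleq g$$
for every admissible word $f$ of length at most $\theta$ and every word $g$.
\end{theorem}

The conjecture is the case $\theta=\om_1$. The range of lengths is optimal: if
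$\ka$ is uncountable and regular, then $(10)^\ka$ and $(10)^\ka0$ both give the
class of all Borel sets. Miller also asked whether the length can exceed $\om_1$
if the additive classes are closed under countable unions by definition.
Corollary \ref{alt} shows that it can.

Several of the ideas used below come from earlier work. The classes $\cA_\ga$,
and the use of finite support permutations that respect a countable partition,
are from \cite{long}. Each step of our first forcing is a form of Solovay's
almost disjoint coding \cite{ms}. Miller \cite{ded} used such coding to make a
Dedekind finite set $F_{\sigma\de}$, by keeping a sequence of $F_\sigma$ sets in
a symmetric model while discarding the sequence of their codes. We iterate this
device so that it controls all sets of reals. The forcing for Theorem \ref{thm2}
is related to Miller's $\al$-forcing \cite{len} and to Steel's tagged trees
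\cite{steel}, and the statement is analogous to the theorem of Keisler and
Walkoe \cite{kw} on quantifier prefixes. For the different problem of Borel
hierarchies on subspaces in ZFC, see \cite{len} and Chapman \cite{chapman}.

We use the basic theory of symmetric extensions of models of ZF, which is
reviewed in \cite{long}. In particular $p\forces\varphi(\tau)$ iff
$gp\forces\varphi(g\tau)$ for $g$ in the automorphism group, also when $\varphi$
refers to the symmetric model $\nn$. If a set is defined in $\nn$ from parameters
with hereditarily symmetric names fixed by a group $H$, then it has such a name
too. All arithmetic on ordinals is ordinal arithmetic.

\heading{Grids and iterated countable unions}

A \emph{grid} on an ordinal $I$ is a set $C\su I$ of order type less than
$\om^2$. The union of two grids is a grid. Two ordinals $i,i'\in I$ lie in the
same \emph{cell} of $C$ if $C\cap(i+1)=C\cap(i'+1)$. The cells are intervals, and
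they are arranged in an order type less than $\om^2$.

\begin{lemma}\label{cell}
Suppose $Z\su I$ has order type $\om^\ga$, $\de<\ga$, $C$ is a grid, and $E$ is
finite. Then some subset of $Z\sm E$ of order type $\om^\de$ lies in a single
cell of $C$.
\end{lemma}
\proof
The cells meeting $Z$ have a final segment of order type $1$ or $\om$. The part
of $Z\sm E$ in these cells still has order type $\om^\ga$. But a sum of at most
$\om$ ordinals below $\om^\de$ is at most $\om^\de$.
\qed

Let $\cA_0$ be the class of finite sets, and for $\ga>0$ let $\cA_\ga$ be the
class of unions of $\om$-sequences from $\cA_{<\ga}=\bigcup_{\de<\ga}\cA_\de$.
Define an ordinal $\rho(\ga)$ and a word $\ell_\ga$ by
$$\rho(\ga)=1+2\cdot\ga,\qquad \ell_\ga=1\,0^{\ga+1}.$$
Thus $\rho(n)=2n+1$, and $\rho(\lambda+n)=\lambda+2n$ for limit $\lambda$. The
class $\Ga_{\ell_0}$ is $F_\sigma$.

\begin{lemma}\label{unions}
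(a) $\cA_\ga$ is closed under subsets, finite unions, images, and the operation
$D\mapsto[D]^{<\om}$.

(b) If $\cO\in\cA_\ga$ is a family of $G_\de$ sets, then
$\bigcup\cO\in\bpi{\rho(\ga)+1}$. If also $\ga\geq1$, then
$\bigcup\cO\in\bsi{\rho(\ga)}$.

(c) If $\cO\in\cA_\ga$ is a family of $F_\sigma$ sets, then
$\bigcup\cO\in\Ga_{\ell_\ga}$.
\end{lemma}
\proof
All three parts are inductions on $\ga$. For the last clause of (a), write
$[\bigcup_nD_n]^{<\om}=\bigcup_n[D_0\cup\dots\cup D_n]^{<\om}$. For (b) and (c),
the classes $G_\de$ and $F_\sigma$ are closed under finite unions. If $\ga'<\ga$,
then $\rho(\ga')+1<\rho(\ga)$ and $\ell_{\ga'}$ is an initial segment of
$1\,0^\ga$.
\qed

Given a family $(X_i)$ indexed by ordinals, put $\widetilde D=\{X_i:i\in D\}$. In
the next lemma the indexing need not belong to $\nn$.

\begin{lemma}\label{interval}
Let $V\su\nn$ be transitive models of ZF, let $\zeta<\om^{\ga+1}$, and let
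$X_i\in\nn$ for $i<\zeta$. Suppose all limit ordinals $\leq\ga$ have cofinality
$\om$ in $V$. Suppose that for each grid $C\in V$ on $\zeta$ the map
$D\mapsto\widetilde D$ on the cells of $C$ is in $\nn$. Then
$\widetilde\zeta\in(\cA_\ga)^\nn$.
\end{lemma}
\proof
We show by induction on $\de\leq\ga$ that $\widetilde D\in(\cA_\de)^\nn$ for each
interval $D\su\zeta$ of type less than $\om^{\de+1}$. By Cantor normal form we
may assume that $D$ has type $\om^\de$ and $\de>0$. An $\om$-sequence in $V$ cuts
$D$ into intervals $D_n$ of smaller type. These are cells of one grid, so
$(\widetilde D_n:n<\om)\in\nn$. Each $\widetilde D_n$ is in $(\cA_{<\de})^\nn$.
\qed

\heading{Proof of Theorem \ref{thm1}.}

There is a unique $\be\geq2$ such that $\al=\rho(\be)$ or $\al=\rho(\be)+1$. We
call these the \emph{bounded} and the \emph{unbounded} case. Let $I=\om^\be$. In
the bounded case the \emph{allowed} grids are the grids in $V$ which are bounded
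in $I$. In the unbounded case all grids on $I$ in $V$ are allowed.

The forcing first adds a countable set $X_i$ of Cohen reals for each $i\in I$.
Then, in $\om$ steps, it makes each sufficiently symmetric set of old reals a
relative $G_\de$. The grids play no part in the forcing. They only determine
which sequences of subsets of $\{X_i:i\in I\}$ get into the model.

Working in $V$, we define by recursion sets $J_n$, posets $\poset_n$, and groups
$\cG_n$ of permutations of $J_n\times\om$ acting on $\poset_n$. A condition will be
a finite partial function on $J_n\times\om$ with values $(u,F)$, where the
\emph{stem} $u$ is a nonempty clopen set and $F$ is a finite set of names. A
condition is extended by enlarging its domain, shrinking stems, and enlarging
the sets $F$. The restriction of $p$ to $J_n\times\om$ is written $p\res n$. Each
$g\in\cG_n$ will have the form
$$g(j,k)=(\hat g(j),g_j(k)),$$
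where the $g_j$ are permutations of $\om$. It acts by $(gp)(g(j,k))=(u,gF)$ when
$p(j,k)=(u,F)$. Let $\fix(Q)$ denote the pointwise stabilizer of $Q\times\om$.

\begin{enumerate}
\item $J_0=I$. In $\poset_0$ all the sets $F$ are empty. In $\cG_0$, $\hat g$ is
any finite support permutation of $I$ and the $g_j$ are arbitrary.
\item $Y_n$ is the set of names $y\su\poset_n\times\{\check m:m<\om\}$ which are
fixed by $\fix(Q)$ for some finite $Q\su J_n$.
\item $W_n$ is the set of names $S\su\poset_n\times Y_n$ which are fixed by
$\fix(Q)$ for some finite $Q\su J_n$.
\item $J_{n+1}=J_n\cup(\{n\}\times W_n)$.
\item $p\in\poset_{n+1}$ iff $p\res n\in\poset_n$ and, whenever
$p((n,S),k)=(u,F)$, we have $F\su Y_n$ and
$p\res n\forces_{\poset_n}y\in u\sm S$ for every $y\in F$.
\item $g\in\cG_{n+1}$ iff its restriction $g'$ to $J_n\times\om$ is in $\cG_n$ and
$\hat g(n,S)=(n,g'S)$ for all $S\in W_n$. The new $g_j$ are arbitrary.
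\end{enumerate}
Since $g\,\fix(Q)g^{-1}=\fix(\hat gQ)$, the group $\cG_n$ permutes $Y_n$ and
$W_n$, so this makes sense. Let $J=\bigcup_nJ_n$ and $\poset=\bigcup_n\poset_n$.
Let $\cG$ be the group of permutations of $J\times\om$ which restrict to an
element of $\cG_n$ for every $n$. An element of $\cG$ is specified by freely
choosing the finite support permutation $\hat g\res I$ and the family
$(g_j:j\in J)$. The \emph{lift} of a finite support permutation of $I$ is obtained
by letting every $g_j$ be the identity.

Two facts follow by induction on the levels.
\begin{enumerate}
\item[(A)] If $r\in\poset_n$ and $r\leq p\res n$, then replacing $p\res n$ by $r$
in $p$ gives a condition. Hence $\poset_n$ is a complete suborder of $\poset$.
\item[(B)] Two conditions having equal stems at all common coordinates are
compatible. (Take unions of the sets $F$.)
\end{enumerate}

A \emph{support} is a finite $Q\su J$ such that $\fix(Q\cap J_n)$ fixes $S$
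whenever $(n,S)\in Q$. Every finite subset of $J_n$ is contained in a support
$Q\su J_n$. Supports are closed under finite unions and under the action of
$\cG$. If $Q$ is a support, $\hat g$ fixes $Q\cap I$ pointwise, and $g_j$ is the
identity for $j\in Q$, then $g\in\fix(Q)$, by induction on the levels. We say that
a support $Q$ \emph{supports} a name if $\fix(Q)$ fixes it.

For a support $Q$ and an allowed grid $C$ put
\begin{align*}
H(Q,C)&=\{g\in\fix(Q):\hat g\mbox{ maps each cell of $C$ onto itself}\},\\
H^0(Q)&=\{g\in\fix(Q):\hat g\res I\mbox{ is the identity}\}\su H(Q,C).
\end{align*}
The groups $H(Q,C)$ generate a normal filter. Indeed, $gH(Q,C)g^{-1}$ contains
$H(Q',C)$, where $Q'$ consists of $\hat gQ$ and the elements of $I$ moved by
$\hat g$. Let $G$ be $\poset$-generic over $V$, and let $\nn$ be the resulting
symmetric model. Put
$$R_n=\{y^G:y\in Y_n\}.$$
These sets increase with $n$, and the sequence $(R_n:n<\om)$ is in $\nn$.

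The \emph{trace} of $p$ on $Q$ is the function giving the stem of $p$ at each
point of ${\rm dom}(p)\cap(Q\times\om)$. There are only countably many traces on
$Q$, and elements of $\fix(Q)$ do not change them. The next lemma is the reason
that the grids add no reals.

\begin{lemma}\label{trace}
Let $Q$ be a support, and let $\varphi$ be a sentence of the forcing language
whose names are fixed by $H^0(Q)$.

(a) If $p$ and $q$ have the same trace on $Q$, then $gp$ is compatible with $q$
for some $g\in H^0(Q)$. So $p$ and $q$ cannot decide $\varphi$ in opposite ways.

(b) If $p\forces\varphi$ and $g\in\fix(Q)$, then $gp\forces\varphi$.

(c) If $p\forces\varphi$ and $Q\su J_n$, then $p\res n\forces\varphi$.
\end{lemma}
\proof
(a) Choose a permutation $\tau$ of $\om$ that moves the second coordinates
occurring in ${\rm dom}(p)$ off those occurring in ${\rm dom}(q)$. Let
$\hat g\res I$ and the $g_j$ for $j\in Q$ be the identity, and let $g_j=\tau$ for
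$j\notin Q$. All common coordinates of $gp$ and $q$ lie in $Q\times\om$, so (B)
applies.

(b) If $q\leq gp$ forces $\neg\varphi$, then $q$ and $g^{-1}q\leq p$ contradict (a).

(c) Suppose $q\leq p\res n$ forces $\neg\varphi$. Replace $p\res n$ by $q\res n$
in $p$. The result forces $\varphi$ and has the same trace on $Q$ as $q$.
\qed

\begin{lemma}\label{reals}
$V$ and $\nn$ have the same alephs and cofinalities, and
$2^\om\cap\nn=\bigcup_nR_n$.
\end{lemma}
\proof
Let $f\in\nn$ map an infinite ordinal $\nu$ into the ordinals, with a name fixed by
$H(Q,C)$. By Lemma \ref{trace}(a), for each $\xi<\nu$ and each trace on $Q$, at most
one value of $f(\xi)$ is forced by conditions with that trace. So the range of
$f$ is covered by a set in $V$ of size at most $|\nu|$ in $V$. This proves the
first assertion.

Let $x\in\nn$ be a real with a name $\dot x$ fixed by $H(Q,C)$, where $Q\su J_n$.
The name $\{(p,\check m):p\in\poset_n,\ p\forces\check m\in\dot x\}$ is in $Y_n$
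by Lemma \ref{trace}(b), and its value is $x$ by Lemma \ref{trace}(c).
\qed

Call a set \emph{simple} if it is $S^G$ for some $S\in\bigcup_nW_n$. If
$Q\su J_n$ supports the names in a formula $\varphi(y)$, let
$$[\varphi]_n=\{(p,y)\in\poset_n\times Y_n:p\forces\varphi(y)\}.$$
This is a member of $W_n$ supported by $Q$. By Lemma \ref{trace}(c), its value is
the subset of $R_n$ defined by $\varphi$.

In $\nn$ let $K_{j,k}$ be the intersection of the stems at $(j,k)$ of the
conditions in $G$. Each $g\in\cG$ sends the natural name of this closed set to that
of $K_{g(j,k)}$. So $(K_{j,k}:k<\om)\in\nn$ for each $j$, and $g$ sends the name of
$\bigcup_kK_{j,k}$ to that of $\bigcup_kK_{\hat g(j),k}$. Define
$$X_i=\bigcup_kK_{i,k}\quad(i\in I),\qquad
O(n,S)=2^\om\sm\bigcup_kK_{(n,S),k}\quad(S\in W_n).$$
For $i\in I$ the set $K_{i,k}$ consists of a single Cohen real, which has a name in
$Y_0$ supported by $\{i\}$. The $X_i$ are pairwise disjoint. For each allowed grid
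the map $D\mapsto\widetilde D=\{X_i:i\in D\}$ on its cells is in $\nn$. Hence by
Lemma \ref{interval}
\begin{equation}\label{depth}
\mbox{for each $\zeta<I$ there is $\ga$ with $1\leq\ga<\be$ and
$\widetilde\zeta\in(\cA_\ga)^\nn$.}
\end{equation}

\begin{lemma}\label{code}
In $\nn$, the set $O(n,S)$ is $G_\de$ and $O(n,S)\cap R_n=S^G$. Each $R_n$ is
$\bpi3$.
\end{lemma}
\proof
Let $j=(n,S)$ and $y\in Y_n$. If $p\res n\forces y\notin S$, we can extend $p$ by
putting $(2^\om,\{y\})$ at an unused coordinate $(j,k)$. This forces
$y\in K_{j,k}$. Suppose instead that $p\res n\forces y\in S$ and $p(j,k)=(u,F)$.
Then $p\res n$ forces $y$ to differ from every member of $F$. So there are
$r\leq p\res n$ in $\poset_n$ and a clopen $u'$ with $u\not\su u'$ such that $r$
forces $y$ into $u'$ and every member of $F$ out of $u'$. Replace $p\res n$ by $r$
and $u$ by $u\sm u'$. This forces $y\notin K_{j,k}$. The first assertion follows
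by density.

For $m\geq n$ the name $T_m=[y\notin\dot R_n]_m$ is fixed by $\cG$. So the sequence
$(O(m,T_m):m\geq n)$ is in $\nn$. By Lemma \ref{reals} its union is $2^\om\sm R_n$.
\qed

For $D\su I$ in $V$, let $Y_n(D)$ be the set of names in $Y_n$ having a support
$Q\su J_n$ with $Q\cap I\su D$. Let $R_n(D)$ be the set of their values. For
$x\in R_n$ define
$$\ess_n(x)=\{i\in I:x\notin R_n(I\sm\{i\})\}.$$
This set is finite. We do not claim that $x\in R_n(\ess_n(x))$; the following
weaker fact is enough.

\begin{lemma}\label{ess}
If $x\in R_n$ and $L\in V$ is an infinite subset of $I$, then
$x\in R_n(\ess_n(x)\cup L)$.
\end{lemma}
\proof
Choose a name $y\in Y_n$ for $x$ and a support $Q_y\su J_n$ of $y$ so that
$(Q_y\cap I)\sm(\ess_n(x)\cup L)$ has least size. Suppose $i$ belongs to this set.
Then some $p\in G$ forces $y=z$, where $z\in Y_n$ has a support $Q_z$ omitting $i$.
Choose $i'\in L\sm(Q_y\cup Q_z)$, and let $h\in\fix(Q_z)$ be the lift of the
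transposition $(i\ i')$.

For any $q\leq p$, Lemma \ref{trace}(a) gives $g\in H^0(Q_z)$ with $ghq$ compatible
with $q$, and $ghq\forces ghy=z$. By density $(ghy)^G=x$ for some $g\in H^0(Q_z)$.
But $ghy$ has a support in $J_n$ whose intersection with $I$ is $Q_y\cap I$ with
$i$ replaced by $i'$. This contradicts minimality.
\qed

Next we show that an arbitrary set of reals is made of pieces of simple sets.

\begin{lemma}\label{agree}
Let $B\in\nn$ be a set of reals with a name $\dot B$ fixed by $H(Q,C)$, where
$Q\su J_n$. Let $L$ be either empty or of the form $D\sm Q$ for an infinite cell $D$
of $C$. In $V$ there is a family of names $S_{n,F}\in W_n$, for finite
$F\su I\sm L$, defined uniformly in $n$, such that

(a) $Q\cup F$ supports $S_{n,F}$,

(b) $hS_{n,F}=S_{n,\hat hF}$ for all $h\in H(Q,C)$, and

(c) $S_{n,F}^G\cap R_n(F\cup L)=B\cap R_n(F\cup L)$.

\noindent If $L$ is empty, then $S_{n,F}^G=B\cap R_n(F)$.
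\end{lemma}
\proof
Let $\cG_F$ be the group of $g\in\fix(Q)$ such that $\hat g$ fixes $F$ pointwise.
Define
$$S_{n,F}=\{(gp,gy):g\in\cG_F,\ p\in\poset_n,\ y\in Y_n(F\cup L),\
p\forces y\in\dot B\}.$$
Part (a) is clear. Part (b) holds because each $h\in H(Q,C)$ fixes $\dot B$ and
preserves $L$. The inclusion $\supseteq$ in (c) follows from Lemma \ref{trace}(c).
If $L$ is empty, every $gy$ above is in $Y_n(F)$, so the last assertion follows
from (c).

Suppose the inclusion $\su$ fails. Then there are $g,p,y$ as in the definition, a
name $z\in Y_n(F\cup L)$, and $q\leq gp$ such that
$$q\forces gy=z\mbox{ and }z\notin\dot B.$$
Take supports $Q_y$ and $Q_z$ of $y$ and $z$ whose intersections with $I$ lie in
$F\cup L$.

First we arrange that the set $M=\hat g(Q_y\cap L)$ is contained in $L$. If $L$ is
empty there is nothing to do. Otherwise note that $M\sm L$ is disjoint from
$Q\cup F\cup Q_z$. Let $h$ be the lift of a permutation that exchanges $M\sm L$
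with a subset of $L\sm(M\cup Q_z)$ and moves nothing else. Then
$h\in\cG_F\cap\fix(Q\cup Q_z)$. So $hq\forces hgy=z$, and $hq\forces z\notin\dot B$
by Lemma \ref{trace}(b). Replace $g$ and $q$ by $hg$ and $hq$.

Now there is a finite support permutation $\pi$ of $I$ that moves only elements of
$L$ and agrees with $\hat g$ on $Q_y\cap L$. Let $t$ be the lift of
$(\hat g\res I)^{-1}\pi$. Then $t\in\fix(Q\cup Q_y)$ and $gt\in H(Q,C)$. By Lemma
\ref{trace}(b), $t^{-1}p\forces y\in\dot B$. Applying $gt$ gives
$gp\forces gy\in\dot B$. This is impossible, since $q\leq gp$.
\qed

\begin{lemma}\label{upper}
In $\nn$ every set of reals is in $\bsi{<\al}$.
\end{lemma}
\proof
Let $B$ have a name fixed by $H(Q,C)$, where $Q\su J_{n_0}$. Throughout this proof
$n$ ranges over the integers $\geq n_0$.

\emph{The unbounded case.} Apply Lemma \ref{agree} with $L$ empty, and put
$O_{n,F}=O(n,S_{n,F})$. By part (b) of that lemma, the map
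$(n,\widetilde F)\mapsto O_{n,F}$ has a name fixed by $H(Q,C)$, so it is in $\nn$.
Since $\be<\al$, there is in $V$ an increasing sequence $(\zeta_m:m<\om)$ cofinal in
$I$. Its range is an allowed grid, so $(\widetilde\zeta_m:m<\om)\in\nn$. By Lemmas
\ref{reals}, \ref{code} and \ref{agree},
$$B=\bigcup_{n,m}\Big(R_n\cap\bigcup\{O_{n,F}:
\widetilde F\in[\widetilde\zeta_m]^{<\om}\}\Big).$$
By (\ref{depth}) and Lemma \ref{unions}, each inner union is $\bpi{\rho(\ga)+1}$
for some $\ga$ with $1\leq\ga<\be$. So is its intersection with the $\bpi3$ set
$R_n$. Hence $B\in\bsi{\rho(\be)}=\bsi{<\al}$.

\emph{The bounded case.} By adding a point to $C$ we may assume that $C$ has a
largest element $\zeta$ and that $Q\cap I\su\zeta$. Apply Lemma \ref{agree} to the
cell $L=I\sm\zeta$. For finite $F\su\zeta$ let
$$S'_{n,F}=\Big[\,y\notin\bigcup_{i\in F}\dot R_n(I\sm\{i\})\Big]_n,$$
where $\dot R_n(D)=\{1\}\times Y_n(D)$. This is a name for
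$\{x\in R_n:F\su\ess_n(x)\}$, and $gS'_{n,F}=S'_{n,\hat gF}$ for $g\in H(Q,C)$. Put
$O_{n,F}=O(n,S_{n,F})$ and $O'_{n,F}=O(n,S'_{n,F})$. As before, both are in $\nn$ as
functions of $(n,\widetilde F)$.

Take $\ga$ as in (\ref{depth}). In $\nn$ write $\widetilde\zeta$ as the union of an
increasing sequence of sets $D_m\in\cA_{<\ga}$, and define
\begin{align*}
U_{n,k,m}&=\bigcup\{O_{n,F}\cap O'_{n,F}:\widetilde F\in[D_m]^k\},\\
U'_{n,k}&=\bigcup\{O'_{n,F}:\widetilde F\in[\widetilde\zeta]^{k+1}\}.
\end{align*}
Let $x\in R_n$ and $F=\ess_n(x)\cap\zeta$. Then $x\in U_{n,k,m}\sm U'_{n,k}$ iff
$|F|=k$, $\widetilde F\su D_m$, and $x\in S_{n,F}^G$. By Lemma \ref{ess},
$x\in R_n(F\cup L)$, so $x\in S_{n,F}^G$ iff $x\in B$. Therefore
$$B=\bigcup_{n,k,m}\big((R_n\cap U_{n,k,m})\sm U'_{n,k}\big).$$
By Lemma \ref{unions}, $U_{n,k,m}\in\bpi{\rho(\ga)}$ and
$U'_{n,k}\in\bsi{\rho(\ga)}$. Also $R_n\in\bpi3\su\bpi{\rho(\ga)}$. Hence
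$B\in\bsi{\rho(\ga)+1}$, and $\rho(\ga)+1<\rho(\be)=\al$.
\qed

We turn to the lower bound. The meager ideal used in \cite{long} is of no help
here, since the coding covers $\bigcup_iX_i$ by a meager $F_\sigma$ set. We use
the following sets in place of nonempty open sets. A simple set is \emph{large} if
it meets infinitely many of the $X_i$. Observe that
\begin{equation}\label{homog}
\parbox{4.4in}{if $Q$ supports $S\in W_n$ and $S^G$ meets $X_i$ for one
$i\in I\sm Q$, then $S^G$ meets $X_i$ for every $i\in I\sm Q$.}
\end{equation}
To see this, let $i,i'\in I\sm Q$, and let $g$ be the lift of $(i\ i')$. Suppose
$p\forces S\cap\dot X_i\neq\emptyset$. The name $\dot X_i$ is fixed by $H^0(Q)$, so
by Lemma \ref{trace}(b) $g^{-1}p$ forces the same sentence. Applying $g$ gives
$p\forces S\cap\dot X_{i'}\neq\emptyset$.

For $Z\su I$ in $V$ put $A_Z=\bigcup_{i\in Z}X_i$, a set in $V[G]$.

\begin{lemma}\label{lower}
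Let $Z,Z'\in V$ be subsets of $I$ of order types $\om^\ga$ and $\om^{\ga'}$, where
$\ga,\ga'\geq1$. Let $T$ be large, and suppose $\xi<\rho(\ga)$ and
$\xi\leq\rho(\ga')$. Then no $B\in(\bsi\xi)^\nn$ contains $T\cap A_Z$ and is
disjoint from $T\cap A_{Z'}$.
\end{lemma}
\proof
We use induction on $\xi$. Suppose $B$ is a counterexample.

If $\xi\leq2$, then $B$ is the union of a sequence of closed sets, and so it is coded
by a real of $\nn$. By Lemma \ref{reals} this real has a name in some $Y_n$, so
$T\sm B$ is simple. It contains $T\cap A_{Z'}$, so it is large. By (\ref{homog}) it
meets $A_Z$, a contradiction.

Let $\xi\geq3$. Then $\ga\geq2$, and we can choose $\de$ with $1\leq\de<\ga$ and
$\xi\leq\rho(\de)+1$. In $\nn$ write $B=\bigcup_mB_m$ with $B_m\in\bpi{<\xi}$. Choose
$Q$ and $C$ so that $H(Q,C)$ fixes a name for this sequence and $Q$ supports a name
in $\bigcup_nW_n$ for $T$. By Lemma \ref{cell} there are in $V$ a cell $D$ of $C$
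and a set $Z^*\su(Z\cap D)\sm Q$ of order type $\om^\de$.

Fix $i\in Z^*$. The set $T\cap X_i$ is nonempty, so it meets some $B_m$. Apply Lemma
\ref{agree} to $B_m$ with $L=D\sm Q$ and $F=\emptyset$. We get a name $S$ supported by
$Q$ with $S^G\cap A_L=B_m\cap A_L$. The simple set $T^*=T\cap S^G$ has a name
supported by $Q$ and meets $X_i$, so it is large by (\ref{homog}).

The complement of $B_m$ is $\bsi\eta$ for some $\eta<\xi$. It contains
$T^*\cap A_{Z'}$ and is disjoint from $T^*\cap A_{Z^*}$. Since $\eta<\rho(\ga')$ and
$\eta\leq\rho(\de)$, this contradicts the induction hypothesis.
\qed

We can now finish the proof of Theorem \ref{thm1}. By Lemmas \ref{reals} and
\ref{upper} it remains to show that the length in $\nn$ is at least $\al$. We apply
Lemma \ref{lower} with $T=R_0$.

In the bounded case let $1\leq\ga<\be$, $Z'=\om^\ga$ and $Z=I\sm Z'$. Then $Z$ has
order type $\om^\be$ and $A_Z\in\nn$. By the lemma $A_Z\notin\bsi{\rho(\ga)}$. So the
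length is at least $\sup_{1\leq\ga<\be}(\rho(\ga)+2)=\rho(\be)=\al$.

In the unbounded case choose in $V$ a nondecreasing sequence $(\ga_m:m<\om)$ with
$\sup_m(\ga_m+1)=\be$, and cut $I$ into consecutive intervals of types
$\om^{\ga_m}$. They are the cells of an allowed grid. Let $Z$ be the union of the
even-numbered intervals and $Z'=I\sm Z$. Both sets have order type $\om^\be$, and
$A_Z\in\nn$. By the lemma $A_Z\notin\bsi{<\rho(\be)}$. So the length is at least
$\rho(\be)+1=\al$.
\qed

\heading{Wide Borel hierarchies}

In this section we prove Theorem \ref{thm2}, using a different model. For each word
$f$ we add a generic $\Ga_f$ set. Every set that occurs in its construction has
infinitely many decompositions, and a symmetric name can single out only finitely
many decompositions in all. This prevents two consecutive unions from being merged
into one.

If $f\vleq g$, then there is an embedding that takes the least available value at
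every step, as noted in \cite{long}. It follows that $\vleq$ is absolute. It also
follows that a word of limit length embeds in $g$ as soon as all its proper initial
segments do. Write $f\equiv g$ if $f\vleq g\vleq f$.

Our model will contain new words, and the next lemma disposes of them. It uses the
theorem of Nash-Williams \cite{nash} that, in ZFC, $\vleq$ is a well-quasiordering:
for every sequence $(f_n:n<\om)$ of words there are $m<n$ with $f_m\vleq f_n$.

\begin{lemma}\label{words}
Let $M[G]$ be a generic extension of a transitive model $M$ of ZFC by a poset which
is countable in $M$. For each word $f\in M[G]$ there is a word $h\in M$ with
$f\equiv h$.
\end{lemma}
\proof
We use induction on the length $\de$ of $f$. Concatenation respects $\equiv$, so we
may assume that $\de$ is a limit. The nonempty tails of $f$ decrease under $\vleq$,
so one of them embeds in all the later ones. Hence we may also assume that $f$ embeds
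in each of its nonempty tails.

Let $\cI$ be the set of words in $M$ that embed in a proper initial segment of $f$.
Each member of $\cI$ embeds in a bounded part of each nonempty tail of $f$. Among the
words in $M$ of length less than $\de$, the set $\cI$ is closed downward. By
Nash-Williams' theorem it is defined there by excluding finitely many words, so
$\cI\in M$.

In $M$ let $\ka$ be the cofinality of $\de$, and let $(\de_\nu:\nu<\ka)$ be increasing,
continuous and cofinal in $\de$, with $\de_0=0$. For each $\nu<\ka$ and each condition
$q$ choose $h_{\nu,q}\in\cI$, in such a way that
$q\forces\dot f\res\de_{\nu+1}\vleq h_{\nu,q}$ whenever this is possible. Let $h$ be the
concatenation of a $\ka$-sequence of these words in which each of them occurs
cofinally often.

By the induction hypothesis each $f\res\de_{\nu+1}$ embeds in some $h_{\nu,q}$. Since
$\ka$ is regular in $M[G]$, we can embed the pieces $f\res[\de_\nu,\de_{\nu+1})$ one
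after another in $h$. For the same reason we can embed the pieces of $h$ one after
another in $f$.
\qed

Now work in $V$. Let $\cW$ be the set of words of successor length less than $\theta$
that begin with $10$. Such a word is \emph{low} if it is one of the $\ell_\ga$, and
\emph{high} otherwise. Suppose $wi$ is high, where $i<2$. A \emph{ladder} for $wi$ is a
nondecreasing $\om$-sequence of initial segments of $w$ which belong to $\cW$, have
union $w$, and are either all low or all high. Ladders exist by the hypothesis on
$\theta$. Note that if the terms of a ladder are low, then $i=1$.

We use the following objects, regarding different kinds as disjoint. Roots and
children are called \emph{nodes}. Each node $s$ has a word $w(s)\in\cW$, and is low
or high according to its word.
\begin{enumerate}
\item For $w\in\cW$ and $l<\om$ there is a \emph{root} $(w,l)$ with word $w$.
\item A high node $s$ has a \emph{split} $d=(s,c,l)$ for each ladder $c$ for $w(s)$ and
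each $l<\om$. This split has \emph{children} $(d,n)$, for $n<\om$, with words $c(n)$.
Their \emph{parent} is $s$.
\item A low node $s$ with word $\ell_\ga$ has \emph{atoms} $(s,i)$ for $i<\om^\ga$. Each
atom has \emph{slots} $(s,i,k)$ for $k<\om$.
\item There are countably infinitely many \emph{points}.
\end{enumerate}
Let $\cG$ be the group of permutations of all these objects which preserve their kinds,
the words of nodes, the ladders of splits, and the relations ``split of'', ``$n$th child
of'', ``atom of'' and ``slot of'', and which at each low node induce a finite support
permutation of the indices $i<\om^\ga$.

A \emph{support} $Q$ now consists of finitely many points, roots, splits and atoms,
together with grids on the atoms of finitely many low nodes. A node is \emph{visible}
if its root and all the splits on the path to it are in $Q$. We require that the splits,
atoms and grids of $Q$ belong to visible nodes. The other visible low nodes are given the
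empty grid. Let $H_Q$ be the subgroup of $\cG$ that fixes the points, roots and splits of
$Q$, fixes each slot of each atom of $Q$, and preserves each cell of each grid. It fixes
every visible node. These groups generate a normal filter: a conjugate $\pi H_Q\pi^{-1}$
contains $H_{Q'}$, where $Q'$ is obtained by moving $Q$ by $\pi$, keeping the grids as sets
of ordinals, and adding the finitely many atoms whose indices were moved at the nodes that
carry grids. We write $Q+e$ for $Q$ with the point $e$ added.

A condition $p\in\poset$ has a \emph{height} $m<\om$, a finite set of points, a finite set
of nodes closed under parents, and a finite set of slots of these nodes. For its points
$e$, nodes $s$ and slots $t$ it specifies the following.
\begin{enumerate}
\item A set $x(e)\su m$.
\item A value $v(e,s)\in2$. If $s$ is the parent of $u$, we require $v(e,u)\leq v(e,s)$ when
$w(s)$ ends in $0$, and $v(e,u)\geq v(e,s)$ when $w(s)$ ends in $1$.
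\item If $w(s)=\ell_\ga$, a set $Z(e,s)\su\om^\ga$, which is nonempty iff $v(e,s)=1$.
\item A family $T(t)\su\pow(m)$ closed under initial segments, and a set $E(t)$ of points of
$p$. If $t=(s,i,k)$ and $e\in E(t)$, we require $x(e)\in T(t)$ and $Z(e,s)=\{i\}$. In this
case we say that $e$ is \emph{promised} to $t$.
\end{enumerate}
We put $q\leq p$ if $q$ has at least the height $m$, points, nodes and slots of $p$, and on
those of $p$
$$x^q(e)\cap m=x^p(e),\qquad v^q(e,s)=v^p(e,s),\qquad Z^q(e,s)\su Z^p(e,s),$$
$$T^q(t)\cap\pow(m)=T^p(t),\qquad E^q(t)\supseteq E^p(t).$$
Note that the height can be raised without changing anything else. The \emph{neutral} data
for a point at a node $u$ are these: the value is $1$ if $u$ has a parent whose word ends in
$1$, and is $0$ otherwise; $Z=\{0\}$ if $u$ is low and the value is $1$; and there are no
promises. A neutral value is consistent with either value at the parent. So new points,
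nodes and slots can always be added to a condition.

The group $\cG$ acts on $\poset$ in the obvious way. Let $G$ be $\poset$-generic over $V$, and
let $\nn$ be the symmetric model. Let $\bool_Q$ be the complete algebra of those regular open
subsets of $\poset$ that are fixed by $H_Q$. It contains the truth value of each sentence whose
names are fixed by $H_Q$. Obtain $p\res Q$ from $p$ by keeping the height and only the points
in $Q$, the visible nodes, and the slots of atoms in $Q$.

\begin{lemma}\label{restrict}
If $b\in\bool_Q$ and $p\leq b$, then $p\res Q\leq b$.
\end{lemma}
\proof
It is enough to show that each $q\leq p\res Q$ has an image under $H_Q$ compatible with $p$.
Consider the following objects used by $q$: points and roots outside $Q$, splits outside $Q$ of
visible nodes, and slots of visible nodes whose atoms are outside $Q$. Exchange each of them with
a copy not used by $p$, $q$ or $Q$. For a root, split or slot, do this by changing only its last
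coordinate, and move everything that belongs to it along with it. These exchanges are in $H_Q$
and fix $p\res Q$. So we may assume that every point, node or slot common to $p$ and $q$ is in
$p\res Q$.

Now take the height of $q$ and all the points, nodes and slots of $p$ and $q$. For $x,v,Z$ and
$T$ use the data of $q$ where defined, otherwise those of $p$, and otherwise neutral data. Keep
the promises of both conditions. Finally, for each slot $t$ of $p$ which is not in $q$, add to
$T(t)$ the initial segments of the sets $x(e)$ with $e\in E(t)$. This gives a common extension.
\qed

\begin{lemma}\label{preserve}
$V$ and $\nn$ have the same alephs and cofinalities, and each word in $\nn$ is equivalent under
$\equiv$ to a word in $V$.
\end{lemma}
\proof
Fix $Q$. Call $p$ reduced if $p=p\res Q$ and each nonempty $Z(e,s)$ is a singleton, whose atom is
either in $Q$ or among the first $\om$ atoms of its cell. The reduced conditions form a countable
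set in $V$. Every nonzero $b\in\bool_Q$ lies above one of them: take $p\leq b$, shrink the nonempty
sets $Z$ to singletons, restrict to $Q$, and permute finitely many atoms within their cells. So the
elements $\bigvee\{\pi p:\pi\in H_Q\}$, for $p$ reduced, are dense in $\bool_Q$.

Thus each set of ordinals in $\nn$ lies in an extension $V[G_0]$ of $V$ by a countable poset. Such
extensions preserve alephs and cofinalities, by the argument of Lemma \ref{reals} with conditions in
place of traces. For a word $f\in V[G_0]$, code the poset and a name for $f$ by a set of ordinals
$A\in V$, and apply Lemma \ref{words} to $M=L[A]^V$.
\qed

Let $x_e$, $v$ and $T_t$ be the unions of the data $x(e)$, $v$ and $T(t)$ over $G$. Let $\Fin$ be the
set of finite subsets of $\om$. In $\nn$ define the closed set
$K_t=\{y:\forall m\ \ y\cap m\in T_t\}$, and put
$$B_s=\left\{\begin{array}{ll}
\bigcup\{K_t:t\mbox{ is a slot of }s\}&\mbox{ if $s$ is low,}\\
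\Fin\cup\{x_e:v(e,s)=1\}&\mbox{ if $s$ is high.}
\end{array}\right.$$
Each $\pi\in\cG$ sends the natural name of $B_s$ to that of $B_{\pi s}$. So $B_s\in\nn$, and
$(B_{(d,n)}:n<\om)\in\nn$ for each split $d$.

\begin{lemma}\label{member}
For every node $s$ and point $e$, $x_e\in B_s$ iff $v(e,s)=1$. In $\nn$, $B_s\in\Ga_{w(s)}$.
\end{lemma}
\proof
A condition of height $m$ can be extended by putting $m$ into a single $x(e)$ and enlarging $T(t)$ only
for the slots to which $e$ is promised. By density the $x_e$ are infinite and distinct, and
$x_e\notin B_s$ if $v(e,s)=0$. If $s$ is low and $v(e,s)=1$, we can shrink $Z(e,s)$ to a singleton and
promise $e$ to a new slot. This proves the first assertion. We can also add a new slot with
$T(t)=\pow(m)$, so $\Fin\su B_s$ for all $s$.

Suppose $w(s)=\ell_\ga$. By Lemma \ref{interval} the family of $F_\sigma$ sets
$\{\bigcup_kK_{(s,i,k)}:i<\om^\ga\}$ is in $(\cA_\ga)^\nn$. So $B_s\in\Ga_{w(s)}$ by Lemma
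\ref{unions}(c).

Suppose $s$ is high, and let $d$ be a split of $s$. By induction on the length of $w(s)$, it suffices to
show that $B_s$ is $\bigcup_nB_{(d,n)}$ if $w(s)$ ends in $0$, and $\bigcap_nB_{(d,n)}$ if $w(s)$ ends in
$1$. Any condition can be extended by a new child of $d$ at which all its points have the same values as
at $s$. So the two sets agree on $\Fin$ and on the $x_e$. If the children of $d$ are high we are done.

If they are low, then $w(s)$ ends in $1$. We must show that an infinite real $y\in\nn$ different from all
the $x_e$ is outside some $B_{(d,n)}$. Let $H_Q$ fix $\dot y$, and choose $n$ so that no atom of $(d,n)$ is
in $Q$. Let $t$ be a slot of $(d,n)$. Let $p$ be a condition of height $m$ that contains $t$ and forces
$\dot y$ to be as described. There are a finite set $z\not\su m$ and $q\leq p$, of height greater than
$\max z$, forcing that $z$ is an initial segment of $\dot y$ but not of $x_e$ for any $e\in E^p(t)$.

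Let $\pi\in H_Q$ exchange $t$ with a slot of the same atom which is not in $q$. Then $\pi q$ still forces
that $z$ is an initial segment of $\dot y$, and it does not contain $t$. Add $t$ to $\pi q$ with
$E(t)=E^p(t)$, letting $T(t)$ consist of $T^p(t)$ and the initial segments of the $x^q(e)$ for
$e\in E^p(t)$. The result extends $p$, and $z\notin T(t)$, so it forces $\dot y\notin K_t$. By density
$y\notin B_{(d,n)}$.
\qed

Let $h\in V$ be a word, and let $a\neq b$ be points of a condition $p$. Call $(p,a,b)$ an \emph{$h$-pair} if
$x(a)=x(b)$ and each node $s$ of $p$ is of one of the following two kinds.
\begin{enumerate}
\item The points $a$ and $b$ have the same data at $s$: the same value and, if $s$ is low, the same set $Z$
and the same promises to slots of $s$.
\item The node $s$ is \emph{critical}: $v(a,s)=1$, $v(b,s)=0$, and $w(s)\nvleq h$. If moreover $s$ is low and
the letter $1$ occurs in $h$, we require that $a$ is promised to no slot of $s$, and that $Z(a,s)$ has order
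type $\om^\ga$ for some $\ga$ with $\ell_\ga\nvleq h$.
\end{enumerate}
An $h$-pair is also an $h_0$-pair for each initial segment $h_0$ of $h$. Theorem \ref{thm2} rests on the
following lemma.

\begin{lemma}\label{pair}
Let $(p,a,b)$ be an $h$-pair. Let $\dot B$ be a hereditarily symmetric name fixed by $H_Q$, where
$a,b\notin Q$. Then $p$ does not force
$$\dot B\in(\Ga_h)^\nn,\quad x_a\in\dot B,\quad\mbox{and}\quad x_b\notin\dot B.$$
\end{lemma}
\proof
We use induction on the length of $h$. Suppose $p$ forces these statements.

Given any $r\leq p$ and any support $Q'$, we can \emph{renew} the pair as follows. Choose points $a',b'$
outside $r$ and $Q\cup Q'$. Add them to $r$ with $x(a')=x(b')=x^p(a)$. On the nodes and slots of $p$ give them
the data that $a$ and $b$ have in $p$. Give them neutral data at the other nodes, and make no further promises.
Call the result $r'$. Then $(r',a',b')$ is an $h$-pair with the same critical nodes as $(p,a,b)$. Also
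$r'\leq\pi p$, where $\pi\in H_Q$ exchanges $a$ with $a'$ and $b$ with $b'$. So $r'$ forces $x_{a'}\in\dot B$ and
$x_{b'}\notin\dot B$.

If $h$ is empty, take $r\leq p$ that decides the clopen set $\dot B$ and has a height $m$ such that membership of
$y$ in this set depends only on $y\cap m$. Renewing the pair gives a contradiction. If $h$ has limit length, take
$r\leq p$ forcing $\dot B\in\Ga_{h_0}$ for a particular proper initial segment $h_0$. Renew the pair and apply the
induction hypothesis.

Now let $h=h_0i$. Choose $r\leq p$ and a hereditarily symmetric name for a sequence $(\dot B_n:n<\om)$ such that
$r$ forces
\begin{equation}\label{decomp}
\mbox{each $\dot B_n\in\Ga_{h_0}$, and $\dot B$ is $\bigcup_n\dot B_n$ if $i=0$ and $\bigcap_n\dot B_n$ if $i=1$.}
\end{equation}
Let $Q'\supseteq Q$ be a support such that $H_{Q'}$ fixes this name and each $\dot B_n$. From now on ``visible''
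refers to $Q'$. Extend $r$ so that it contains
\begin{enumerate}
\item[(i)] every point of $Q'$ and every node having a split in $Q'$, and
\item[(ii)] for each split in $Q'$ of a critical node whose word ends in $i$, all the children whose words embed in
$h_0$.
\end{enumerate}
There are only finitely many children in (ii). For if $wi\nvleq h_0i$, then $w\nvleq h_0$, and so only finitely many
terms of a ladder for $wi$ embed in $h_0$. Shrink all the nonempty sets $Z$ in $r$ to singletons. Then renew the pair
to get $(r',a',b')$.

Call a visible node \emph{new} if it is not in $r$. By (i), a new node has no visible children, and its parent, if it
has one, is in $r$. By (ii), if $u$ is new and its parent is critical with word ending in $i$, then
$w(u)\nvleq h_0$.

\medskip
\emph{Case $i=0$.} We first find $n$ and a condition $q=q\res(Q'+a')$ that extends $r'\res(Q'+a')$, forces
$x_{a'}\in\dot B_n$, and satisfies at each visible low critical node the requirement on $a'$ in the definition of an
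$h_0$-pair. If $1$ does not occur in $h_0$, this requirement is vacuous. We then extend $r'$ to force
$x_{a'}\in\dot B_n$ for some $n$, and restrict to $Q'+a'$ by Lemma \ref{restrict}.

Suppose $1$ occurs in $h_0$, and let $s$ be a visible low critical node. Then $Z(a',s)$ has type $\om^\ga$ with
$\ell_\ga\nvleq h_00$, so $1\,0^\ga\nvleq h_0$. Hence $\ga>0$, and $\ell_\de\nvleq h_0$ for some $\de<\ga$. By Lemma
\ref{cell} choose $Z_s\su Z(a',s)$ of type $\om^\de$ that lies in one cell of $Q'$, avoids the atoms of $Q'$, and is
disjoint from $Z^r(e,s)$ for every point $e\in Q'$. Extend $r'$ so that for each such $s$ the set $Z(a',s)$ is a
singleton contained in $Z_s$, and so that $x_{a'}\in\dot B_n$ is forced for some $n$. By Lemma \ref{restrict} the
restriction $q_0$ of this condition to $Q'+a'$ still forces $x_{a'}\in\dot B_n$. In $q_0$ the point $a'$ is promised to
no slot of any such $s$, because $Z_s$ avoids the atoms of $Q'$.

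Obtain $q$ from $q_0$ by resetting $Z(a',s)$ to $Z_s$ for these $s$. A transposition of two atoms in $Z_s$ belongs to
$H_{Q'+a'}$ and changes nothing in $q_0$ except $Z(a',s)$. So the images of $q_0$ under $H_{Q'+a'}$ are predense below
$q$. Hence $q\forces x_{a'}\in\dot B_n$, and $q$ is as required.

Now add $b'$ to $q$. Let $x(b')=x(a')$, and give $b'$ the data of $a'$ at every node, with two exceptions. Put
$v(b',s)=0$ at the old critical nodes $s$. Put $v(b',u)=0$ if $u$ is new and its parent is critical with word ending in
$0$. Call the result $q'$.

We check the inequalities for $b'$ between a node $u$ and its parent $s$. If $u$ is in $r$, the values are those of $r'$.
If $u$ is new and $s$ is not critical, they are those of $a'$. If $u$ is new and $s$ is critical, then $v(b',s)=0$, and
$v(b',u)=0$ when $w(s)$ ends in $0$. So $q'$ is a condition. The nodes $u$ in the second exception are high, since their
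parents' words end in $0$, and they satisfy $w(u)\nvleq h_0$. So $(q',a',b')$ is an $h_0$-pair.

Finally $q'$ extends $r'\res(Q'+b')$, which by Lemma \ref{restrict} forces (\ref{decomp}) and $x_{b'}\notin\dot B$. So $q'$
forces $\dot B_n\in\Ga_{h_0}$, $x_{a'}\in\dot B_n$ and $x_{b'}\notin\dot B_n$. This contradicts the induction hypothesis.

\medskip
\emph{Case $i=1$.} Extend $r'$ to force $x_{b'}\notin\dot B_n$ for some $n$, and let $q$ be the restriction to $Q'+b'$. It
forces the same. Add $a'$ to $q$. Let $x(a')=x(b')$, and give $a'$ the data of $b'$ at every node, with two exceptions. At
the old critical nodes $a'$ keeps its data from $r'$. These include no promises, since $1$ occurs in $h$. If $u$ is new, its
parent is critical with word ending in $1$, and $v(b',u)=0$, put $v(a',u)=1$. If such a node $u$ is low, with word
$\ell_\ga$, let $Z(a',u)=\om^\ga$ and make no promises.

The result $q'$ is a condition, by the same check as before: if $u$ is new and its parent $s$ is critical, then
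$v(a',s)=1$, and $v(a',u)=1$ when $w(s)$ ends in $1$. The nodes $u$ in the second exception satisfy $w(u)\nvleq h_0$, so
$(q',a',b')$ is an $h_0$-pair. Also $q'$ extends $r'\res(Q'+a')$, which forces (\ref{decomp}) and $x_{a'}\in\dot B$. So
$q'$ forces $\dot B_n\in\Ga_{h_0}$, $x_{a'}\in\dot B_n$ and $x_{b'}\notin\dot B_n$, again a contradiction.
\qed

To prove Theorem \ref{thm2}, let $f,g\in\nn$ be words with $f$ admissible of length at most $\theta$ and $f\nvleq g$. We must
show that $\Ga_f\not\su\Ga_g$. Exchanging the two letters corresponds to taking complements, so we may assume that $f=10f'$.
By Lemma \ref{preserve}, applied to $f'$ and $g$, we may assume $f,g\in V$. Replace $f$ by its shortest initial segment of
length at least $2$ that does not embed in $g$. Then $f\in\cW$.

Let $s$ be a root with word $f$. By Lemma \ref{member}, $B_s\in\Ga_f$. Suppose some condition forces $\dot B_s\in\Ga_g$. Extend
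it to contain $s$, and add two new points $a,b$ with $x(a)=x(b)=\emptyset$, $v(a,s)=1$, $v(b,s)=0$, no promises, and neutral
data at all other nodes. If $f=\ell_\ga$, let $Z(a,s)=\om^\ga$. This gives a $g$-pair that forces $x_a\in\dot B_s$ and
$x_b\notin\dot B_s$, contrary to Lemma \ref{pair} with $Q=\{s\}$. Hence $B_s\notin\Ga_g$.
\qed

\heading{Counting only alternations}

Let ${\bf\Sigma}^*_0={\bf\Pi}^*_0$ be the clopen sets. For $\xi>0$ let ${\bf\Sigma}^*_\xi$ be the closure of
${\bf\Pi}^*_{<\xi}$ under countable unions, and let ${\bf\Pi}^*_\xi$ be the closure of ${\bf\Sigma}^*_{<\xi}$ under countable
intersections. Miller \cite{long} asked whether this hierarchy can have length greater than $\om_1$.

\begin{cor}\label{alt}
In the model of Theorem \ref{thm2} the starred hierarchy has length at least $\theta$. In particular, if ZF is consistent, then
so is ZF together with the statement that this hierarchy has length $\om_2$.
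\end{cor}
\proof
Work in $\nn$. Let $\Lambda$ be an aleph that does not inject into $\pow(\pow(2^\om))$. For any word $g$ the increasing sequence
$(\Ga_{g0^\nu}:\nu<\Lambda)$ is eventually constant, so $\Ga_{g0^\Lambda}$ is closed under countable unions. Similarly
$\Ga_{g1^\Lambda}$ is closed under countable intersections. Let $g_\xi=(0^\Lambda1^\Lambda)^{\xi+1}$. By induction,
$\Ga_{g_\xi}$ contains ${\bf\Sigma}^*_\eta\cup{\bf\Pi}^*_\eta$ for all $\eta\leq\xi$.

Let $\xi<\theta$ and $f=(10)^{\xi+\om}$, an admissible word of length $\xi+\om\leq\theta$. An embedding of $f$ in $g_\xi$ could
send at most one position into each of the $2\cdot(\xi+1)$ constant blocks of $g_\xi$. Since $2\cdot(\xi+1)<\xi+\om$, there is
no such embedding. So some Borel set is not in $\Ga_{g_\xi}$, and the length is at least $\theta$.

For the last statement take $V$ to be the Feferman--Levy model and $\theta=\om_2$. In this model $\om_1$ has cofinality $\om$ and
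$\om_2$ is regular (see \cite{long}). Since $\om_2$ stays regular in $\nn$, the length is exactly $\om_2$.
\qed

We have not proved the analogue of Theorem \ref{thm1} for this hierarchy.

\begin{question}
Which ordinals can be the exact length of the starred hierarchy?
\end{question}

\end{document}
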